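\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dimN}{\dim_{\mathrm{N}}}
\newcommand{\dimS}{\dim_{\mathrm{N}}^{0}}
\newcommand{\dimL}{\dim_{\mathrm{N}}^{\infty}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mod}{Mod}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Nagata dimension and weak tangents]{Nagata dimension of doubling spaces, sub-Riemannian manifolds and quasiregular images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Nagata dimension of a doubling metric space is the largest covering dimension of a weak tangent of the space. We deduce that in every sub-Riemannian $n$-manifold, equiregular or not, compact sets with nonempty interior have Nagata dimension $n$, and that quasiregular maps preserve the Nagata dimension of compact sets in all dimensions. These are the cases left open by Le Donne and Rajala and by Garg and Tyson, respectively.
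\end{abstract}

\maketitle

\section{Introduction}

The Nagata dimension, named by Assouad in \cite{Ass}, is a scale-invariant version of covering dimension. It asks for covers of bounded multiplicity at every scale, with mesh at most a fixed multiple of the scale. Its importance in metric geometry comes largely from the work of Lang and Schlichenmaier \cite{LS}. They showed that it is a quasisymmetry invariant, that a space of Nagata dimension $n$ embeds quasisymmetrically in a product of $n+1$ trees, and that Lipschitz maps from its subsets into complete Lipschitz $(n-1)$-connected targets always extend. To apply the last two results in their sharp form one needs the exact value of the dimension. For a doubling space this value lies between the covering dimension and the Assouad dimension \cite{LS, LR}, and both inequalities can be strict.

There are several results which compute the Nagata dimension by rescaling. Buyalo and Lebedeva \cite{BL} proved that it agrees with the covering dimension for compact locally self-similar spaces, such as boundaries of hyperbolic groups. Without self-similarity, one turns to the weak tangents of the space, that is, the limits of its rescalings about arbitrary sequences of base points. These give lower bounds \cite{DH, LR}. Le Donne and Rajala \cite{LR} obtained upper bounds in terms of the Nagata dimension of tangents, assuming that the convergence to the tangents is uniform and that the tangents are either unique or have uniform constants. They also proved that a doubling space of Nagata dimension one has a weak tangent of Nagata dimension one.

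Two concrete problems have been left open by the existing methods. The first concerns sub-Riemannian manifolds. The motivating result of \cite{LR} is that an \emph{equiregular} sub-Riemannian $n$-manifold locally has Nagata dimension $n$. Near a singular point the convergence to tangent cones need not be uniform, so the proof does not apply there. Apart from examples such as the Grushin plane, also treated in \cite{LR}, the best general upper bound that we know of is the Assouad dimension, which can be arbitrarily large for fixed $n$. The second problem concerns maps which are not injective. Garg and Tyson \cite{GT} recently showed that planar quasiregular maps preserve the Nagata dimension of compact sets, and that polynomials are the only entire functions which preserve the Nagata dimension of all sets. They raise the question of what happens in higher dimensions. Their proof uses Sto\"{\i}low factorisation and the local model $z\mapsto z^k$, neither of which is available in $\R^n$ for $n\geq 3$.

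We settle both problems by means of an exact formula. For every doubling metric space $X$ we prove that
\[
\dimN X=\max\{\dim Y \mid Y \text{ is a weak tangent of } X\},
\]
where $\dim$ is the ordinary covering dimension (Theorem~\ref{main}). No self-similarity, uniqueness of tangents or uniformity of convergence is assumed. The formula makes classical dimension theory available for the Nagata dimension. It implies that $\dimN X=\dim X$ for every doubling, linearly locally contractible space (Theorem~\ref{llc}), and this covers compact pieces of all sub-Riemannian manifolds (Corollary~\ref{subR}). It also implies that the Nagata dimension is preserved by a class of open, finite-to-one maps between doubling spaces (Theorem~\ref{maps}). This class includes quasiregular maps, and both results of Garg and Tyson quoted above follow in every dimension (Corollaries~\ref{qr} and~\ref{entire}).

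The gluing argument behind the formula is not new. It is the finite union argument of \cite[Section 2]{LS}, applied along a rapidly decreasing sequence of scales as in the proof of \cite[Theorem 1.1]{BL}. In \cite{BL} the local covers are pulled back from a single compact model space. We obtain them instead from the whole family of weak tangents. Compactness of this family gives no linear control on the local covers, but none is needed, because the doubling constant bounds the number of scales that enter the gluing.

Section~\ref{prelim} collects the facts we use about covers and ultralimits. In Section~\ref{nagata} we recall the Nagata dimension and prove the lower bound given by weak tangents. The formula is proved in Section~\ref{doubling}. Section~\ref{connectivity} treats locally connected spaces and sub-Riemannian manifolds, and Section~\ref{invariance} treats quasiregular maps. Section~\ref{remarks} contains examples which show the role of the hypotheses.

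\section{Preliminaries}\label{prelim}

In a metric space $X$ we write $B(x,r)$ for the closed ball and $U(x,r)$ for the open ball. The space $X$ with its metric divided by $r$ is denoted $r^{-1}X$.

\begin{defn}
Let $D\in\N$. A metric space is $D$-doubling if, for every $r>0$, every subset of diameter at most $2r$ is a union of at most $D$ sets of diameter at most $r$. It is doubling if it is $D$-doubling for some $D$.
\end{defn}

Subspaces and rescalings of a $D$-doubling space are again $D$-doubling.

\subsection{Covers and covering dimension}

\begin{defn}
Let $n\geq 0$ be an integer and let $\delta,\epsilon>0$. An $(n,\delta,\epsilon)$-cover of a metric space $A$ consists of families $\mathcal U^0,\dots,\mathcal U^n$ of subsets of $A$ such that
\begin{enumerate}
\item the members of these families together cover $A$,
\item every member has diameter at most $\epsilon$, and
\item distinct members of the same family are at distance at least $\delta$.
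\end{enumerate}
\end{defn}

A map $\phi:A\to A'$, not necessarily continuous, has \emph{distortion at most $\theta$} if $|d(\phi(a),\phi(b))-d(a,b)|\leq\theta$ for all $a,b\in A$. If $\theta<\delta$, the preimage of an $(n,\delta,\epsilon)$-cover under such a map is an $(n,\delta-\theta,\epsilon+\theta)$-cover.

We use the following classical facts about separable metric spaces, see \cite[Chapter 1]{Eng}. In the last three, $Z$ is compact.
\begin{itemize}
\item[D1.] Covering dimension does not increase on passing to a subspace. A countable union of closed sets of dimension at most $n$ has dimension at most $n$.
\item[D2.] If $0\leq m\leq\dim Z<\infty$, then $Z$ has a closed subset of dimension $m$.
\item[D3.] If for every $\epsilon>0$ there is a continuous map from $Z$ to a compact metric space of dimension at most $n$ whose fibres have diameter at most $\epsilon$, then $\dim Z\leq n$.
\item[D4.] We have $\dim Z\leq n$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that $Z$ has an $(n,\delta,\epsilon)$-cover.
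\end{itemize}
The forward implication in D4 is Ostrand's theorem \cite{Ost}. It provides a finite open cover of mesh at most $\epsilon$ consisting of $n+1$ disjoint families, which we then shrink to a closed cover. For the converse we may assume $\delta\leq\epsilon$, and the open $\delta/2$-neighbourhoods of the members form a cover of multiplicity at most $n+1$ and mesh at most $2\epsilon$.

\subsection{Ultralimits}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. A statement holds for \emph{almost every} $i$ if it holds on a member of $\omega$. The ultralimit $(Y,y)=\lim_\omega(X_i,x_i)$ of a sequence of pointed metric spaces consists of the classes $[z_i]$ of sequences $z_i\in X_i$ with $d(z_i,x_i)$ bounded. The distance is $\lim_\omega d(z_i,z_i')$, sequences at distance zero are identified, and $y=[x_i]$. To specify a point it suffices to give $z_i$ for almost every $i$. Ultralimits are complete \cite[Chapter I.5]{BH}. Given subsets $A_i\subset X_i$, the points which can be represented with $z_i\in A_i$ for almost every $i$ form a subset of $Y$. It is either empty or isometric to an ultralimit of the spaces $A_i$, and in particular it is closed.

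The next lemma is standard.

\begin{lemma}\label{approx}
Let $(Y,y)=\lim_\omega(X_i,x_i)$, where each $X_i$ is $D$-doubling. Then closed balls in $Y$ are compact. Moreover, given $R,\theta>0$, for almost every $i$ there are maps
\[
\phi_i:B(x_i,R)\to B(y,R)\quad\text{and}\quad\psi_i:B(y,R)\to X_i
\]
of distortion at most $\theta$.
\end{lemma}

\begin{proof}
The doubling condition bounds the size of an $\epsilon$-separated subset of $B(x_i,R)$ in terms of $\epsilon$, $R$ and $D$. Hence balls in the complete space $Y$ are totally bounded.

Choose points $z^k=[z^k_i]$, $1\leq k\leq m$, in $B(y,R)$ such that every point of this ball is within $\theta/8$ of one of them. For almost every $i$ we have
\[
|d(z_i^k,z_i^l)-d(z^k,z^l)|\leq\theta/2\quad\text{for all }k,l.
\]
Also, for almost every $i$, each point of $B(x_i,R)$ is within $\theta/4$ of some $z_i^k$. Otherwise a sequence of exceptional points would define a point of $B(y,R)$ at distance at least $\theta/4$ from every $z^k$. Let $\phi_i(x)=z^k$, where $z_i^k$ is nearest to $x$, and let $\psi_i(z)=z_i^k$, where $z^k$ is nearest to $z$.
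\end{proof}

\section{Nagata dimension and weak tangents}\label{nagata}

We use the coloured form of the definition of Nagata dimension. It is equivalent to the usual one by \cite[Proposition 2.5]{LS}.

\begin{defn}
The Nagata dimension $\dimN X$ of a metric space $X$ is the least $n$ for which there is $\delta>0$ such that $X$ has an $(n,\delta r,r)$-cover for every $r>0$. If this is only required for all sufficiently small $r$ we obtain the linearly controlled dimension, or capacity dimension, $\dimS X$. If it is only required for all sufficiently large $r$ we obtain the asymptotic Assouad--Nagata dimension $\dimL X$.
\end{defn}

If $X$ is bounded then $\dimN X=\dimS X$. Indeed, the cover $\{X\}$ serves for $r\geq\diam X$, and after decreasing $\delta$ one fixed fine cover serves for all intermediate scales.

A metric space $Y$ is \emph{Lipschitz $k$-connected} if there is $C$ such that, for $0\leq m\leq k$, every $\lambda$-Lipschitz map $S^m\to Y$ has a $C\lambda$-Lipschitz extension to the unit ball of $\R^{m+1}$. A pair $(X,Y)$ has the \emph{Lipschitz extension property} if there is $C$ such that every $\lambda$-Lipschitz map from a subset of $X$ to $Y$ has a $C\lambda$-Lipschitz extension to $X$. If this holds for every $X$, then $Y$ is an \emph{absolute Lipschitz retract}.

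\begin{theorem}[{\cite[Sections 1 and 2]{LS}}]\label{LSthm}
Let $X$ be a metric space.
\begin{enumerate}
\item We have $\dim X\leq\dimN X$, and $\dimN X$ is finite if $X$ is doubling.
\item For $A,A'\subset X$ we have $\dimN\overline A=\dimN A$ and
\[
\dimN(A\cup A')=\max\{\dimN A,\dimN A'\}.
\]
\item If $\dimN X\leq n$, then for all sufficiently small $p>0$ the space $(X,d^p)$ has a bi-Lipschitz embedding in a product of $n+1$ metric trees.
\item If $\dimN X\leq n$ and $Y$ is complete and Lipschitz $(n-1)$-connected, then $(X,Y)$ has the Lipschitz extension property.
\item If $\dimN X\leq n$ and $X$ is complete and Lipschitz $n$-connected, then $X$ is an absolute Lipschitz retract.
\end{enumerate}
\end{theorem}

\begin{defn}
A weak tangent of $X$ is a space $\lim_\omega(r_i^{-1}X,x_i)$, where $x_i\in X$ and $r_i>0$ are arbitrary. It is a blow-up if $r_i\to0$, and an asymptotic cone if $r_i\to\infty$.
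\end{defn}

When $X$ is doubling, its weak tangents are exactly the complete pointed Gromov--Hausdorff limits of its rescalings. Note that some authors reserve the name for blow-ups. The following inequalities are essentially known \cite{BL, DH, LR}.

\begin{prop}\label{lower}
Let $Y$ be a weak tangent of a doubling space $X$. Then $\dim Y\leq\dimN X$. If $Y$ is a blow-up then $\dim Y\leq\dimS X$, and if $Y$ is an asymptotic cone then $\dim Y\leq\dimL X$.
\end{prop}

\begin{proof}
Write $(Y,y)=\lim_\omega(r_i^{-1}X,x_i)$. Let $n$ be the dimension of $X$ in question and let $\delta\leq1$ be a constant as in its definition. Fix $R,\epsilon>0$. In each of the three cases, $r_i^{-1}X$ has an $(n,\delta\epsilon,\epsilon)$-cover for all large $i$. Pull it back along a map $\psi_i$ from Lemma~\ref{approx} with $\theta=\delta\epsilon/2$. This gives an $(n,\delta\epsilon/2,2\epsilon)$-cover of $B(y,R)$. Thus $\dim B(y,R)\leq n$ by D4, and $\dim Y\leq n$ by D1.
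\end{proof}

\section{The Nagata dimension of a doubling space}\label{doubling}

We start with the union lemma, versions of which appear in \cite{LS, BL, LR}.

\begin{lemma}\label{union}
Let $A$ and $A'$ be subsets of a metric space. Suppose that $A$ has an $(n,\delta,\epsilon)$-cover and $A'$ has an $(n,\delta',\epsilon')$-cover, where $\delta'\leq\epsilon'\leq\delta/5$. Then $A\cup A'$ has an $(n,\delta',\epsilon+4\epsilon')$-cover.
\end{lemma}

\begin{proof}
Denote the two covers by $(\mathcal U^c)$ and $(\mathcal V^c)$, and fix $c\in\{0,\dots,n\}$. For $U\in\mathcal U^c$ let $\tilde U$ be the union of $U$ and all $V\in\mathcal V^c$ with $\dist(U,V)<\delta'$. Every point of $\tilde U$ is within $\delta'+\epsilon'\leq2\epsilon'$ of $U$. Hence $\diam\tilde U\leq\epsilon+4\epsilon'$, and two different sets of this form are at distance at least $\delta-4\epsilon'\geq\delta'$.

Let $\mathcal W^c$ consist of the sets $\tilde U$ and the members of $\mathcal V^c$ which were not used. An unused member is at distance at least $\delta'$ from every $U\in\mathcal U^c$ and from every other member of $\mathcal V^c$, and so from every other member of $\mathcal W^c$. The families $\mathcal W^c$ therefore form the required cover.
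\end{proof}

In the next two lemmas, $(X_i)$ is a sequence of $D$-doubling spaces and $n$ is an integer such that
\begin{equation}\label{hyp}
\dim\lim\nolimits_\omega(X_i,x_i)\leq n\quad\text{for every choice of base points }x_i\in X_i.
\end{equation}

\begin{lemma}\label{local}
For every $\epsilon>0$ there is $\delta(\epsilon)\in(0,\epsilon]$ such that, for almost every $i$, every ball of radius one in $X_i$ has an $(n,\delta(\epsilon),\epsilon)$-cover.
\end{lemma}

\begin{proof}
For $x\in X_i$, let $\sigma_i(x)$ be the supremum of those $\delta\in(0,\epsilon]$ for which $B(x,1)$ has an $(n,\delta,\epsilon)$-cover, with $\sigma_i(x)=0$ if there are none. Choose $x_i\in X_i$ with
\[
\sigma_i(x_i)\leq\inf\sigma_i+1/i,
\]
and let $(Y,y)=\lim_\omega(X_i,x_i)$. The ball $B(y,1)$ is compact, and it has dimension at most $n$ by \eqref{hyp}. By D4 it has an $(n,4\delta,\epsilon/2)$-cover for some $\delta\in(0,\epsilon/4]$. Pull this cover back along the maps $\phi_i$ of Lemma~\ref{approx} with $\theta=\delta$. For almost every $i$ we obtain an $(n,3\delta,\epsilon)$-cover of $B(x_i,1)$. Hence $\inf\sigma_i\geq3\delta-1/i>\delta$ for almost every $i$, and we may take $\delta(\epsilon)=\delta$.
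\end{proof}

\begin{lemma}\label{global}
There is $\delta>0$ such that $X_i$ has an $(n,\delta,1)$-cover for almost every $i$.
\end{lemma}

\begin{proof}
Put $M=D^3$. With the function of Lemma~\ref{local}, define
\[
\epsilon_1=1/2,\qquad\delta_k=\delta(\epsilon_k),\qquad\epsilon_{k+1}=\delta_k/10.
\]
For almost every $i$, every ball of radius one in $X_i$ has an $(n,\delta_k,\epsilon_k)$-cover for each of the finitely many values $k=1,\dots,M$. Fix such an $i$.

Let $S\subset X_i$ be maximal among sets whose distinct points are at distance greater than one. The balls $B(s,1)$, $s\in S$, cover $X_i$. A ball of radius three is a union of at most $M$ sets of diameter at most one, so it contains at most $M$ points of $S$. By greedy colouring we can partition $S$ into sets $S_1,\dots,S_M$ such that distinct points of $S_k$ are at distance greater than three. Let
\[
A_k=\bigcup_{s\in S_k}B(s,1).
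\]
The balls in this union are at distance at least $1\geq\delta_k$ from each other, so their covers combine to give an $(n,\delta_k,\epsilon_k)$-cover of $A_k$.

Since $\delta_{k+1}\leq\epsilon_{k+1}\leq\delta_k/5$, induction and Lemma~\ref{union} show that $A_1\cup\dots\cup A_k$ has an $(n,\delta_k,\epsilon_1+4\epsilon_2+\dots+4\epsilon_k)$-cover. As $\epsilon_{k+1}\leq\epsilon_k/10$, the last parameter is at most $\frac12+\frac29<1$. Taking $k=M$ gives an $(n,\delta_M,1)$-cover of $X_i$, and $\delta_M$ does not depend on $i$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a nonempty doubling metric space. Then
\begin{enumerate}
\item $\dimN X=\max\{\dim Y\mid Y\text{ is a weak tangent of }X\}$,
\item $\dimS X=\max\{\dim Y\mid Y\text{ is a blow-up of }X\}$,
\item $\dimL X=\max\{\dim Y\mid Y\text{ is an asymptotic cone of }X\}$.
\end{enumerate}
In particular, if $X$ is bounded then it has a blow-up $Y$ with $\dim Y=\dimN X$.
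\end{theorem}

\begin{proof}
By Theorem~\ref{LSthm}(1) and Proposition~\ref{lower}, each maximum exists and is at most the corresponding left-hand side. Let $n$ be the maximum in (1) and suppose that $\dimN X>n$. Then for every $i$ there is $r_i>0$ such that $X_i=r_i^{-1}X$ has no $(n,1/i,1)$-cover. Every ultralimit of $(X_i)$ is a weak tangent of $X$, so \eqref{hyp} holds. Lemma~\ref{global} gives $\delta>0$ such that $X_i$ has an $(n,\delta,1)$-cover for almost every $i$, and hence for some $i>1/\delta$. This is a contradiction.

The same argument proves (2) and (3), since in those cases we may choose $r_i<1/i$ and $r_i>i$, respectively. The last assertion follows from (2).
\end{proof}

\section{Local connectivity and sub-Riemannian manifolds}\label{connectivity}

Let $A$ be a subset of a metric space $X$ and let $r_0\in(0,\infty]$. We say that $X$ is \emph{linearly locally $n$-connected along $A$ up to scale $r_0$} if there is $\Lambda\geq1$ such that, for $a\in A$, $0<r<r_0$ and $0\leq m\leq n$, every continuous map $S^m\to B(a,r)$ is null-homotopic in $B(a,\Lambda r)$. The aim of this section is the following theorem and its consequences.

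\begin{theorem}\label{llc}
Let $X$ be a metric space with $\dim X\leq n$ and let $A\subset X$ be doubling. Suppose that $X$ is linearly locally $n$-connected along $A$ up to scale $r_0$, and that either $A$ is bounded or $r_0=\infty$. Then $\dimN A\leq n$.
\end{theorem}

In particular, $\dimN X=\dim X$ if $X$ is doubling and linearly locally contractible, meaning that for some $\Lambda$ every ball $B(x,r)$ with $r<\Lambda^{-1}\diam X$ contracts inside $B(x,\Lambda r)$.

It is convenient to isolate the property which the proof uses. We say that $(X,A)$ \emph{has linear $n$-fillings up to scale $t_0\in(0,\infty]$} if there is $C$ with the following property. Suppose that $\Sigma$ is a finite simplicial complex of dimension at most $n+1$, that $0<t<t_0$, and that $g$ maps the vertices of $\Sigma$ into $A$ and sends adjacent vertices to points at distance at most $t$. Then $g$ has a continuous extension $\Sigma\to X$ with $\diam g(\sigma)\leq Ct$ for every simplex $\sigma$.

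The next proof uses the classical nerve construction, familiar from the study of Gromov--Hausdorff limits of uniformly locally contractible spaces \cite{Pet}.

\begin{lemma}\label{fill}
Let $\dim X\leq n$ and let $A\subset X$ be doubling. Suppose that $(X,A)$ has linear $n$-fillings up to scale $t_0$, and that either $A$ is bounded or $t_0=\infty$. Then $\dimN A\leq n$.
\end{lemma}

\begin{nonumberproofstart}
\end{nonumberproofstart}
\begin{proof}
Suppose not. By Theorem~\ref{main} there is a weak tangent $Y=\lim_\omega(r_i^{-1}A,a_i)$ with $n<\dim Y<\infty$, where $r_i\to0$ if $A$ is bounded. By D1 and D2, $Y$ contains a compact set $Z$ of dimension exactly $n+1$.

Fix $\theta>0$. Choose a finite cover $\{O_v\}$ of $Z$ by nonempty open sets of diameter at most $\theta$, with multiplicity at most $n+2$, and choose points $z_v\in O_v$. The nerve $\Sigma$ of this cover has dimension at most $n+1$. A partition of unity gives a continuous map $\kappa:Z\to\Sigma$ which sends $z$ into the simplex spanned by $\{v\mid z\in O_v\}$.

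By Lemma~\ref{approx} we can choose $i$ with $3\theta r_i<t_0$ for which there is a map $\psi:Z\to r_i^{-1}A$ of distortion at most $\theta$. From now on we measure distances in $r_i^{-1}X$. The map $g(v)=\psi(z_v)$ sends adjacent vertices to points at distance at most $3\theta$. It therefore extends continuously to $\Sigma$ so that the image of each simplex has diameter at most $3C\theta$. Let $h=g\circ\kappa$. If $z\in O_v$ then
\[
d(h(z),\psi(z))\leq d(h(z),g(v))+d(\psi(z_v),\psi(z))\leq(3C+2)\theta.
\]
Thus $h(z)=h(z')$ implies $d(z,z')\leq(6C+5)\theta$. The map $h$ is continuous, and its image is a compact subset of $X$, which has dimension at most $n$. Since $\theta$ was arbitrary, D3 gives $\dim Z\leq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{llc}]
Put $C_0=0$ and $C_k=2\Lambda(C_{k-1}+1)$. By Lemma~\ref{fill} it suffices to show that $(X,A)$ has linear $n$-fillings up to scale $t_0=r_0/(C_n+1)$. Given $\Sigma$, $t$ and $g$, we extend $g$ over one skeleton at a time, so that the image of each $k$-simplex has diameter at most $C_kt$.

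Let $\sigma$ be a $k$-simplex with $1\leq k\leq n+1$ and let $v$ be one of its vertices. Each face of $\sigma$ has a vertex whose image is within $t$ of $g(v)$, so
\[
g(\partial\sigma)\subset B(g(v),(C_{k-1}+1)t).
\]
This ball is centred in $A$ and has radius less than $r_0$. Hence $g$ extends over $\sigma$ with values in $B(g(v),\Lambda(C_{k-1}+1)t)$, as required.
\end{proof}

Now let $M$ be a connected smooth $n$-manifold, and let $V_1,\dots,V_k$ be smooth vector fields which, together with their iterated brackets, span every tangent space. The Carnot--Carath\'eodory distance between two points is the infimum of $\int_0^1|u(t)|\,dt$ over absolutely continuous curves $\gamma$ joining them with $\dot\gamma=\sum_ju_jV_j(\gamma)$. This is a metric which induces the topology of $M$, and we call the resulting metric space a \emph{sub-Riemannian manifold} \cite[Chapter 3]{ABB}. No assumption of constant rank is made on the span of the vector fields or of their brackets.

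Fix a smooth positive measure $\vol$ on $M$. The following is part of the work of Nagel, Stein and Wainger, applied in finitely many charts.

\begin{theorem}[{\cite[Theorems 1, 4 and 7]{NSW}}]\label{NSWthm}
For every compact set $K\subset M$ there are $C\geq1$ and $r_0>0$ such that, for all $x\in K$ and $0<r\leq r_0$,
\begin{enumerate}
\item $\vol B(x,2r)\leq C\vol B(x,r)<\infty$, and
\item there is a set $W$, homeomorphic to an open box in $\R^n$, such that $B(x,r)\subset W\subset B(x,Cr)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{subR}
Let $K$ be a compact subset of a sub-Riemannian $n$-manifold $M$. Then $\dimN K\leq n$, with equality if $K$ has nonempty interior. Consequently, $K$ embeds quasisymmetrically in a product of $n+1$ metric trees, and $(K,Y)$ has the Lipschitz extension property for every complete Lipschitz $(n-1)$-connected space $Y$.
\end{cor}

\begin{proof}
Take $C$ and $r_0$ from Theorem~\ref{NSWthm}. Let $x\in K$, and let $S\subset K\cap B(x,r)$ be a set whose distinct points are at distance greater than $r/2$. The balls $B(s,r/4)$, $s\in S$, are disjoint, and
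\[
B(s,r/4)\subset B(x,2r)\subset B(s,4r).
\]
If $r\leq r_0/2$, part (1) of Theorem~\ref{NSWthm} therefore gives $|S|\leq C^4$. For larger $r$ the size of $S$ is bounded because $K$ is compact. Thus $K$ is doubling.

By part (2), $M$ is linearly locally $n$-connected along $K$ up to scale $r_0$. Theorem~\ref{llc} now gives $\dimN K\leq n$. The remaining assertions follow from parts (1), (3) and (4) of Theorem~\ref{LSthm}.
\end{proof}

Lemma~\ref{fill} also shows that, for doubling spaces, the Nagata dimension in Theorem~\ref{LSthm}(5) can be replaced by the covering dimension.

\begin{cor}
A complete doubling metric space $X$ with $\dim X\leq n$ is an absolute Lipschitz retract if and only if it is Lipschitz $n$-connected.
\end{cor}

\begin{proof}
Necessity follows from the definitions. Suppose that $X$ is Lipschitz $n$-connected, and let $\Sigma$, $t$ and $g$ be as in the definition of linear fillings. Give each simplex the Euclidean metric with edges of length one. A $k$-simplex is bi-Lipschitz equivalent to the unit ball of $\R^k$, and for $k\geq2$ the metric on its boundary is comparable to the path metric. So we can extend $g$ over one skeleton at a time so that it is $Ct$-Lipschitz on each simplex, with $C$ depending only on $X$ and $n$. Hence $(X,X)$ has linear $n$-fillings at all scales. Lemma~\ref{fill} gives $\dimN X\leq n$, and Theorem~\ref{LSthm}(5) applies.
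\end{proof}

We used the doubling condition to make the weak tangents locally compact, and not only to make them finite-dimensional. This leaves the following question.

\begin{question}
Does every linearly locally contractible metric space of finite Nagata dimension satisfy $\dimN X=\dim X$?
\end{question}

\section{Invariance under quasiregular maps}\label{invariance}

For a continuous map $f:X\to Y$ of metric spaces, put
\[
L(x,r)=\sup\{d(f(x),f(x'))\mid x'\in B(x,r)\}.
\]
By the triangle inequality,
\begin{equation}\label{nested}
L(x',r')\leq2L(x,r)\quad\text{whenever }B(x',r')\subset B(x,r).
\end{equation}
For $E\subset X$ we write $E_t=\{x\in X\mid\dist(x,E)\leq t\}$. We first prove a purely metric statement. Its hypotheses are related to the branched quasisymmetries of Guo and Williams \cite{GW}.

\begin{theorem}\label{maps}
Let $f:X\to Y$ be a continuous map between doubling spaces, with $X$ compact, and let $E\subset X$ be closed and nonempty. Suppose that there are $N\in\N$, numbers $\rho,c>0$ and a homeomorphism $\eta$ of $[0,\infty)$ such that the following hold for all $x\in E_\rho$ and $r,r'\in(0,\rho]$:
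\begin{itemize}
\item[Q1.] every point of $Y$ has at most $N$ preimages,
\item[Q2.] $0<L(x,r)\leq\eta(r/r')L(x,r')$,
\item[Q3.] $f(B(x,r))\supset B(f(x),cL(x,r))$.
\end{itemize}
Then $\dimN f(E)=\dimN E$.
\end{theorem}

The proof needs three lemmas. The first is classical, compare \cite{CH}. In the other two we keep the hypotheses of the theorem.

\begin{lemma}\label{open}
Let $g:P\to Q$ be a continuous open map with finite fibres between locally compact separable metric spaces, and let $A\subset P$ be closed. Then $g(A)$ is $\sigma$-compact and $\dim g(A)=\dim A$.
\end{lemma}

\begin{proof}
Let $\{O_k\}$ be a countable base for $P$, and let $P_k$ be the set of those $x\in O_k$ which are the only preimage of $g(x)$ in $O_k$. The sets $P_k$ cover $P$ because the fibres are finite, and $g$ is injective on each of them.

Suppose that $x\in O_k\setminus P_k$, so that $g(x)=g(x')$ for some other point $x'\in O_k$. Choose disjoint open neighbourhoods $V,V'\subset O_k$ of $x$ and $x'$. Since $g$ is open, $V\cap g^{-1}(g(V'))$ is a neighbourhood of $x$, and it misses $P_k$. Thus $P_k$ is closed in $O_k$ and hence $\sigma$-compact. It follows that $A$ is a countable union of compact sets, each mapped homeomorphically onto its image by $g$. Now apply D1.
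\end{proof}

\begin{lemma}\label{radii}
Let $x_i\in E_\rho$ and let $s_i>0$ tend to zero. Then there are $r_i>0$ tending to zero such that
\begin{equation}\label{matched}
s_i\leq L(x_i,r_i)\leq\eta(2)s_i\quad\text{for all large }i.
\end{equation}
\end{lemma}

\begin{proof}
Cover $E_\rho$ by finitely many balls of radius $\rho/2$ centred in $E_\rho$. Then \eqref{nested} and Q2 show that $\ell=\inf\{L(x,\rho)\mid x\in E_\rho\}$ is positive. For large $i$ we have $s_i\leq\ell$. Since $L(x_i,r)\to0$ as $r\to0$, there is then a smallest number $r_i$ of the form $2^{-k}\rho$, $k\geq0$, with $L(x_i,r_i)\geq s_i$. By Q2,
\[
L(x_i,r_i)\leq\eta(2)L(x_i,r_i/2)\leq\eta(2)s_i.
\]
Finally, $\ell\leq\eta(\rho/r_i)\eta(2)s_i$, which forces $r_i\to0$.
\end{proof}

\begin{lemma}\label{blowup}
Suppose that $x_i\in E_{\rho/2}$, that $r_i\to0$, and that \eqref{matched} holds. Then $g[z_i]=[f(z_i)]$ defines a continuous open map
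\[
g:\lim\nolimits_\omega(r_i^{-1}X,x_i)\to\lim\nolimits_\omega(s_i^{-1}Y,f(x_i))
\]
whose fibres have at most $N$ points.
\end{lemma}

\begin{proof}
Let $z=[z_i]$, where $d(z_i,x_i)\leq Rr_i$ and $R\geq1$, and put $H=2\eta(2)\eta(2R)$. For large $i$ we have $z_i\in E_\rho$ and $d(f(z_i),f(x_i))\leq Hs_i$, so $[f(z_i)]$ is a point of the target. Moreover,
\[
B(z_i,r_i)\subset B(x_i,2Rr_i)\quad\text{and}\quad B(x_i,r_i)\subset B(z_i,2Rr_i).
\]
By \eqref{nested}, \eqref{matched} and Q2 it follows that $s_i/H\leq L(z_i,r_i)\leq Hs_i$ for large $i$. Using Q2 again, for each $t>0$ and all large $i$ we obtain
\begin{equation}\label{twosided}
\frac{s_i}{H\eta(1/t)}\leq L(z_i,tr_i)\leq H\eta(t)s_i.
\end{equation}

The upper bound shows that $d([z_i],[z_i'])<t$ implies $d([f(z_i)],[f(z_i')])\leq H\eta(t)$. Hence $g$ is well defined and continuous. The lower bound and Q3 show that
\begin{equation}\label{lift}
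d([w_i],g(z))<\frac{c}{H\eta(1/t)}\ \implies\ w_i\in f(B(z_i,tr_i))\text{ for almost every }i.
\end{equation}
So $g(B(z,t))$ is a neighbourhood of $g(z)$ for every $t>0$, and $g$ is open.

Suppose that $z^k=[z_i^k]$, $0\leq k\leq N$, are distinct points with the same image. Let $t>0$ be less than half the smallest distance between them. For almost every $i$ the $N+1$ balls $B(z_i^k,tr_i)$ are disjoint, and by \eqref{lift} each of them contains a preimage of $f(z_i^0)$. This contradicts Q1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
By Theorem~\ref{main} there is a blow-up $A=\lim_\omega(r_i^{-1}E,x_i)$ with $\dim A=\dimN E$. Put $s_i=L(x_i,r_i)$. Condition Q2 implies $\eta(2)\geq1$, so \eqref{matched} holds, and Lemma~\ref{blowup} provides a map $g$. It sends the closed subset $A$ of its domain into a weak tangent of $f(E)$. By Lemma~\ref{open} and Proposition~\ref{lower},
\[
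\dimN E=\dim g(A)\leq\dimN f(E).
\]

For the reverse inequality, choose a blow-up $F=\lim_\omega(s_i^{-1}f(E),y_i)$ with $\dim F=\dimN f(E)$. We regard $F$ as a subset of $Q=\lim_\omega(s_i^{-1}Y,y_i)$. Let $x_i^1,\dots,x_i^N$ list the preimages of $y_i$ in $E_{\rho/2}$, with repetitions if necessary. Different preimages may require very different scales, so we treat each $j\in\{1,\dots,N\}$ separately. Lemma~\ref{radii} gives $r_i^j\to0$ such that $s_i\leq L(x_i^j,r_i^j)\leq\eta(2)s_i$ for large $i$, and Lemma~\ref{blowup} gives a map
\[
g^j:\lim\nolimits_\omega((r_i^j)^{-1}X,x_i^j)\to Q.
\]
Let $A^j$ be the closed subset of its domain represented by sequences in $E$. It is empty or isometric to a weak tangent of $E$. So $g^j(A^j)$ is $\sigma$-compact and has dimension at most $\dimN E$. By D1 it remains to show that
\[
F\subset g^1(A^1)\cup\dots\cup g^N(A^N).
\]

Let $w=[f(e_i)]\in F$, where $e_i\in E$ and $d(f(e_i),y_i)\leq Rs_i$ for some $R>0$. By Lemma~\ref{radii} there are $t_i\to0$ such that, for large $i$,
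\[
Rs_i/c\leq L(e_i,t_i)\leq\eta(2)Rs_i/c.
\]
By Q3 the ball $B(e_i,t_i)$ contains a preimage of $y_i$, and this preimage lies in $E_{\rho/2}$ when $i$ is large. Hence there is an index $j$ such that $d(e_i,x_i^j)\leq t_i$ for almost every $i$. Using Q2 and \eqref{nested}, for almost every $i$ we get
\begin{align*}
s_i\leq L(x_i^j,r_i^j)&\leq\eta(r_i^j/t_i)\,L(x_i^j,t_i)\\
&\leq2\eta(r_i^j/t_i)\,L(e_i,2t_i)\leq\eta(r_i^j/t_i)\,\frac{2\eta(2)^2R}{c}\,s_i.
\end{align*}
Thus $r_i^j/t_i$ is bounded away from zero on a member of $\omega$, and there $d(e_i,x_i^j)/r_i^j$ is bounded. So $(e_i)$ defines a point of $A^j$, and $g^j$ maps this point to $w$.
\end{proof}

Let $n\geq2$ and let $\Omega\subset\R^n$ be a domain. A continuous map $f:\Omega\to\R^n$ of class $W^{1,n}_{\mathrm{loc}}$ is \emph{quasiregular} if $|Df|^n\leq K\det Df$ almost everywhere, for some $K\geq1$. Write $\Mod$ for the conformal modulus of a family of paths. We need the following standard properties of such a map when it is not constant.
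\begin{itemize}
\item[R1.] The map $f$ is open, and its multiplicity is bounded on each compact subset of $\Omega$ \cite[Section I.4]{Ric}. In particular, for any $w\in\R^n$ the maximum of $|f-w|$ over a closed ball in $\Omega$ is attained on the boundary sphere.
\item[R2.] If $\Gamma$ is a family of paths in a Borel set on which $f$ is at most $N$-to-one, then $\Mod\Gamma\leq KN\Mod f\Gamma$ \cite[Theorem II.2.4]{Ric}.
\item[R3.] There are $\lambda\geq1$ and $\gamma\in(0,1]$, depending only on $n$ and $K$, such that $L(x,tr)\leq\lambda t^\gamma L(x,r)$ whenever $B(x,r)\subset\Omega$ and $0<t\leq1$ \cite[Theorem III.1.11]{Ric}.
\item[R4.] If $\Omega$ is a punctured ball and $f$ is bounded, then $f$ has a quasiregular extension across the puncture \cite[Section III.2]{Ric}.
\end{itemize}
Conditions Q2 and Q3 will follow from a routine modulus estimate.

\begin{lemma}\label{ring}
Suppose that $f$ is at most $N$-to-one on a ring $\{z\mid a<|z-p|<b\}$ contained in $\Omega$, where $0<a<b$. Let $w\in\R^n$ and $0<\alpha<\beta$. Suppose that every sphere $|z-p|=t$ with $a<t<b$ contains a point where $|f-w|\leq\alpha$ and a point where $|f-w|\geq\beta$. Then
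\[
\log(b/a)\,\bigl(\log(\beta/\alpha)\bigr)^{n-1}\leq C_0,
\]
where $C_0$ depends only on $n$, $K$ and $N$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the family of paths in the ring which join $\{|f-w|\leq\alpha\}$ to $\{|f-w|\geq\beta\}$. These two sets are disjoint and meet each of the spheres, so $\Mod\Gamma\geq c_n\log(b/a)$ with $c_n>0$, by \cite[Theorem 10.12]{Vai}. Every path in $f\Gamma$ crosses the ring about $w$ with radii $\alpha$ and $\beta$. Hence $\Mod f\Gamma\leq c_n'(\log(\beta/\alpha))^{1-n}$, by \cite[7.5]{Vai}. Now apply R2.
\end{proof}

\begin{cor}\label{qr}
Let $f:\Omega\to\R^n$ be a nonconstant quasiregular map, $n\geq2$. Then $\dimN f(E)=\dimN E$ for every set $E$ which has compact closure in $\Omega$.
\end{cor}

\begin{proof}
By Theorem~\ref{LSthm}(2) we may assume that $E$ is compact and nonempty. Choose $\rho>0$ so that the closed $4\rho$-neighbourhood $X$ of $E$ in $\R^n$ lies in $\Omega$. We check the hypotheses of Theorem~\ref{maps} for $f:X\to\R^n$. Condition Q1 holds for some $N$ by R1. Let $x\in E_\rho$ and $0<r\leq\rho$. The Euclidean ball $B(x,3r)$ lies in $X$, and $L(x,r)>0$ because $f$ is open.

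We first show that there is $C_1\geq2$, independent of $x$ and $r$, such that
\begin{equation}\label{double}
L(x,2r)\leq C_1L(x,r).
\end{equation}
We may assume that $\alpha=L(x,r)$ is less than $\beta=L(x,2r)$. Choose $z$ with $|z-x|=2r$ and $|f(z)-f(x)|=\beta$, and let $p$ be the midpoint of $x$ and $z$. For $r<t<2r$, the sphere of radius $t$ about $p$ lies in $B(x,3r)$ and meets $B(x,r)$. It also encloses $z$, so by R1 it contains a point where $|f-f(x)|\geq\beta$. Lemma~\ref{ring}, with $b/a=2$, now bounds $\beta/\alpha$. This proves \eqref{double}. Iterating \eqref{double} and using R3, we obtain Q2 with
\[
\eta(t)=\lambda C_1\max\{t^\gamma,t^{\log_2C_1}\}.
\]

To prove Q3, fix an integer $k\geq1$ with $k(\log2)^n>C_0$ and put $s=L(x,2^{-k}r)/2$. Let $W=U(f(x),s)$, and let $V$ be the component of the open set $f^{-1}(W)\subset\Omega$ which contains $x$. By R1, every sphere about $x$ with radius between $2^{-k}r$ and $r$ contains a point where $|f-f(x)|\geq2s$. If $V$ were not contained in $B(x,r)$ it would meet all of these spheres, contradicting Lemma~\ref{ring}. Hence $V\subset B(x,r)$.

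The set $f(V)$ is open. It is also closed in $W$, since $\overline V$ is compact and $f(V)=f(\overline V)\cap W$. Therefore $f(B(x,r))\supset f(V)=W$. By \eqref{double} we have $s\geq C_1^{-k}L(x,r)/2$, so Q3 holds with $c=C_1^{-k}/4$.
\end{proof}

A quasiregular map $f:\R^n\to\R^n$ is \emph{of polynomial type} if $|f(x)|\to\infty$ as $|x|\to\infty$. With Corollary~\ref{qr} in hand, the arguments that Garg and Tyson \cite{GT} give for entire functions work in every dimension.

\begin{cor}\label{entire}
A nonconstant quasiregular map $f:\R^n\to\R^n$ satisfies $\dimN f(E)=\dimN E$ for every $E\subset\R^n$ if and only if it is of polynomial type.
\end{cor}

\begin{proof}
Let $\iota(x)=x/|x|^2$. By Xie's theorem \cite[Theorem 1.1]{Xie}, quasi-M\"obius homeomorphisms preserve Nagata dimension, so $\iota$ preserves the Nagata dimension of every subset of $\R^n\setminus\{0\}$.

Suppose that $f$ is of polynomial type. By R4, the map $\iota\circ f\circ\iota$ extends to a quasiregular map on a neighbourhood of $B(0,1/R)$, for some large $R$. Applying Corollary~\ref{qr} to this map shows that $f$ preserves the Nagata dimension of $E\setminus B(0,R)$. Applying it to $f$ gives the same for $E\cap B(0,R)$. The claim follows from Theorem~\ref{LSthm}(2).

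Suppose that $f$ is not of polynomial type. We claim that $f(\R^n\setminus B(0,R))$ is dense for every $R$. If it omitted a ball, and $T$ were the inversion in the boundary of that ball, then $T\circ f\circ\iota$ would be bounded near $0$. By R4, $f$ would have a limit $w\in\R^n\cup\{\infty\}$ at infinity. By assumption $w\neq\infty$, so $|f-w|$ would attain a maximum on $\R^n$, which is impossible for an open map. This proves the claim.

We can therefore choose nonzero points $x_k$ with $|x_{k+1}|\geq2|x_k|$ such that the image of $E=\{x_k\mid k\in\N\}$ is dense in $\R^n$. Then $\dimN f(E)=n$. On the other hand, for any $r>0$ the set $E\cap B(0,r/2)$ and the remaining singletons form a $(0,r/4,r)$-cover of $E$. So $\dimN E=0$.
\end{proof}

\section{Further Remarks}\label{remarks}

The doubling condition in Theorem~\ref{main} cannot be weakened to finiteness of the Nagata dimension. The fundamental group of a closed hyperbolic surface, with a word metric, has Nagata dimension two. Its weak tangents are discrete spaces and metric trees, so they have covering dimension at most one. It is also necessary to let the base points move, since tangents at fixed points can fail to detect the Nagata dimension even for compact subsets of $\R$ \cite{LR}.

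The degree of connectivity in Theorem~\ref{llc} is optimal. For $1\leq n<m$, the $n$-skeleton of the unit cubulation of $\R^m$ is doubling, $n$-dimensional and linearly locally $(n-1)$-connected at all scales. Its Nagata dimension is $m$, because it has $\R^m$ as an asymptotic cone. Similarly, Q3 cannot be dropped from Theorem~\ref{maps}. The Cantor function, restricted to the middle-thirds Cantor set, satisfies Q1 and Q2 and maps a space of Nagata dimension zero onto an interval.

Other theorems of classical dimension theory can be transferred in the same way. For example, a finite-dimensional compact metric space $Z$ satisfies $\dim(Z\times Z)\geq2\dim Z-1$, see \cite{Dra}. If $Y$ is a weak tangent of $X$, then $Y\times Y$ is a weak tangent of $X\times X$. Together with the product inequality of \cite{LS}, Theorem~\ref{main} therefore shows that the square of a doubling space of Nagata dimension $n$ has Nagata dimension $2n$ or $2n-1$.

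Our proofs give no explicit value for the constant $\delta$ in the definition of the Nagata dimension, because Lemma~\ref{local} is a compactness argument. An explicit bound in Theorem~\ref{llc}, in terms of $n$, $\Lambda$ and the doubling constant, would make the Lipschitz extension constants in Corollary~\ref{subR} effective.

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

\bibitem{Ass} P. Assouad, \emph{Sur la distance de Nagata}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 31--34.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BL} S. Buyalo and N. Lebedeva, \emph{Dimensions of locally and asymptotically self-similar spaces}, St. Petersburg Math. J. \textbf{19} (2008), 45--65.

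\bibitem{CH} P. T. Church and E. Hemmingsen, \emph{Light open maps on $n$-manifolds}, Duke Math. J. \textbf{27} (1960), 527--536.

\bibitem{Dra} A. N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.

\bibitem{DH} J. Dydak and J. Higes, \emph{Asymptotic cones and Assouad--Nagata dimension}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2225--2233.

\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{GT} M. Garg and J. T. Tyson, \emph{Analytic and quasiregular distortion of Nagata dimension}, arXiv:2603.00323.

\bibitem{GW} C.-Y. Guo and M. Williams, \emph{Geometric function theory: the art of pullback factorization}, arXiv:1611.02478.

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no. 58, 3625--3655.

\bibitem{LR} E. Le Donne and T. Rajala, \emph{Assouad dimension, Nagata dimension, and uniformly close metric tangents}, Indiana Univ. Math. J. \textbf{64} (2015), 21--54.

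\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{Ost} P. A. Ostrand, \emph{Covering dimension in general spaces}, General Topology and Appl. \textbf{1} (1971), 209--221.

\bibitem{Pet} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

\bibitem{Ric} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{Vai} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Mathematics 229, Springer, 1971.

\bibitem{Xie} X. Xie, \emph{Nagata dimension and quasi-M\"obius maps}, Conform. Geom. Dyn. \textbf{12} (2008), 1--9.

\end{thebibliography}

\end{document}
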